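\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\epsilon}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The rate of singularity of near-critical percolation interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nolin and Werner proved that scaling limits of near-critical percolation interfaces on the triangular lattice are singular with respect to SLE(6). We determine how fast this singularity appears. Suppose that the growing curve is observed only when its tip lies on a grid of mesh $\eta$, and that the holes it leaves inside grid squares are filled in. We show that the Hellinger affinity between the laws of this observation for two near-critical parameters $\lambda$ and $\mu$ is $\exp(-\Theta(\min(x^2,x^{8/7})))$, where $x=|\lambda-\mu|\eta^{-1/8}$. Hence the smallest detectable change of parameter is of order $\eta^{1/8}$, and the best test of a given near-critical limit against SLE(6) fails with probability $\exp(-\Theta(\eta^{-1/7}))$. We also prove stretched-exponential upper and lower bounds for the largest probability with which the two curves can be coupled to stay $\eta$-close.
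\end{abstract}

\section{Introduction}

Color the hexagons of the honeycomb lattice independently, black with probability $p$ and white otherwise. Let $T$ be the triangle with corners $\pm1/2$ and $i\sqrt3/2$, and let $T_N=NT$. If the left half of the boundary of $T_N$ is declared black and the right half white, an interface $\gamma^N$ runs from the origin to the apex, with black on its left. We view $\gamma^N/N$ as a random curve, for the uniform distance $\mathbf d$ modulo reparametrization. When $p=1/2$, it converges in law to SLE(6) \cite{Sm,CN}.

The near-critical regime corresponds to $p-1/2$ of order $N^{-3/4}$ \cite{Ke,SW,DGLZ}. Throughout the paper we consider two parameters
\[
p=\tfrac12+(\mu+o(1))N^{-3/4},\qquad q=\tfrac12+(\lambda+o(1))N^{-3/4},\qquad \lambda\ne\mu,
\]
and let $N\to\infty$ along a sequence for which the laws of both rescaled interfaces converge. Such sequences exist \cite{AB,NW}. The limits are denoted by $\bP_\mu$ and $\bP_\lambda$. The choice $p=1/2$, $\mu=0$ gives SLE(6).

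The main theorem of Nolin and Werner \cite{NW} states that $\bP_\lambda$ is singular with respect to SLE(6) when $\lambda\neq0$. Aumann extended it to two arbitrary parameters \cite{Au}, and to the full scaling limit \cite{Au2}. The full limit was constructed by Garban, Pete and Schramm \cite{GPS2}, and Yao \cite{Ya} has recently shown that the interface converges without extraction of a subsequence, a fact that we do not need. These singularity results say that an observer with infinite precision can tell the two curves apart. We ask what happens at a finite scale: how small a difference can be detected, and with what probability of error?

Let us describe the observation. The \emph{grid} is the union of the horizontal and vertical lines through $\eta\mathbb Z^2$. For a curve $\gamma$, let $K_t$ be the union of $\gamma[0,t]$ and of the components of its complement that do not meet the grid. A \emph{grid time} is obtained from time $0$ by finitely many instructions of the form ``wait until $\gamma$ is in $E$'', where $E$ is a finite union of non-degenerate closed segments of the grid, lying in the interior of $T$. If the wait is in vain, we stop at the end of the curve. Let $\cO_\eta$ be the $\sigma$-field generated by the \emph{snapshots} $(\gamma(\tau),K_\tau)$ at all grid times $\tau$. It tells which squares are visited and in what order, and it gives the outline of the past at these times. It hides what the curve does inside the filled regions.

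We measure the overlap of the two laws by their Hellinger affinity
\[
A_\eta=\int\sqrt{d\bP_\mu|_{\cO_\eta}\;d\bP_\lambda|_{\cO_\eta}}.
\]
The least total error $e_\eta=\inf_{B\in\cO_\eta}(\bP_\mu(B)+\bP_\lambda(B^c))$ of a test satisfies
\begin{equation}\label{tv}
\max\Big(\tfrac12A_\eta^2,\;1-\sqrt{2(1-A_\eta)}\Big)\le e_\eta\le A_\eta .
\end{equation}
Everything turns out to depend on the single quantity
\[
x=|\lambda-\mu|\,\eta^{-1/8}.
\]

\begin{theorem}\label{main}
For each $\Lambda$ there are positive constants $c_0,c,C$ such that, whenever $|\mu|\le\Lambda$, $\eta\le c_0$ and $|\lambda-\mu|\eta^{3/4}\le c_0$,
\[
c\min(x^2,x^{8/7})\;\le\;-\log A_\eta\;\le\;C\min(x^2,x^{8/7}).
\]
\end{theorem}

The last hypothesis only says that $\eta$ is below the correlation length of $\bP_\lambda$. Here are three consequences.
\begin{itemize}
\item For fixed $\lambda\neq\mu$, we have $A_\eta\to0$, so that $\bP_\lambda$ and $\bP_\mu$ are singular. This recovers the theorems of \cite{NW} and \cite{Au}.
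\item The detection threshold is $|\lambda-\mu|\asymp\eta^{1/8}$. Indeed, $e_\eta\to0$ if and only if $x\to\infty$, and $e_\eta\to1$ if and only if $x\to0$.
\item Above the threshold, $-\log e_\eta\asymp|\lambda-\mu|^{8/7}\eta^{-1/7}$.
\end{itemize}

Singularity can also be quantified without choosing an observation. Let $\Pi_\eta$ be the supremum, over all couplings of $\gamma\sim\bP_\mu$ and $\tilde\gamma\sim\bP_\lambda$, of the probability that $\mathbf d(\gamma,\tilde\gamma)\le\eta$.

\begin{theorem}\label{coupling}
Under the assumptions of Theorem \ref{main}, $\Pi_\eta\ge\exp(-C\max(x,x^{8/7}))$. For fixed $\lambda\ne\mu$, there is $c>0$ such that for all small $\eta$,
\[
\exp(-\eta^{-1/7}/c)\le\Pi_\eta\le\exp(-\eta^{-c}).
\]
\end{theorem}

Taking $\eta=|\lambda-\mu|^{8/9}$ shows that the Prokhorov distance between $\bP_\lambda$ and $\bP_\mu$ is at most $C|\lambda-\mu|^{8/9}$ for bounded parameters. Unlike those of Theorem \ref{main}, the two exponents in Theorem \ref{coupling} do not match. We return to this in the last section.

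The exponents can be guessed as follows. The curve meets about $\eta^{-7/4}$ squares, and in each of them the change of parameter creates a bias of order $|\lambda-\mu|\eta^{3/4}$. The squared biases add up to $x^2$. When $x$ is large, however, the likeliest way to fool the observer is for the curve to be unusually short. Staying in a tube of width $1/J$ costs $e^{-cJ}$, and it reduces the sum to $x^2J^{-3/4}$. The two effects balance at $J=x^{8/7}$.

Much of the work consists in showing that no test can do better. The curve carries an infinite amount of information about its parameter, and we must prove that the snapshots retain only $O(\eta^{3/2})$ of it per square. For this we sort sites by the length of their four arms, as in \cite{GPS1}. The way in which the explored squares are then combined is close to an argument of O'Donnell and Servedio \cite{OS} and to Garban's appendix in \cite{SS}. For the opposite bound, we refine the idea of Nolin and Werner of performing many centered local tests along the curve. The continuity of crossing probabilities that this requires is a quantitative variant of \cite[Lemma A.1]{SS} and of a lemma of \cite{Au}.

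\section{Preliminaries}

By symmetry we assume $\lambda>\mu$. We measure lengths in lattice steps unless stated otherwise, and put $m=\eta N$. We always take $N$ large, depending on $\eta,\lambda,\mu$, so that $(q-p)m^{3/4}$ is close to $x\eta^{7/8}\le c_0$. Constants $c,C$ depend only on $\Lambda$, and $c_0$ is chosen last. We write $P_s$ for percolation with parameter $s$, $\omega_v$ for the indicator that the site $v$ is black, and $B(z,r)$ for the square with center $z$ and side $2r$. A hexagon is \emph{revealed} at time $t$ if it has an edge on $\gamma^N[0,t]$. Given the past at a stopping time, the unrevealed hexagons are still independent, with the same parameter.

Put $\pi_j(r,R)=\min(1,r/R)^{(j^2-1)/12}$. The exponents for $j=2,3,4,6$ are $1/4$, $2/3$, $5/4$ and $35/12$. We use the following facts about $P_s$. They hold uniformly for $1\le r\le R$, as long as $|s-1/2|R^{3/4}$ stays bounded.
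\begin{enumerate}
\item The Russo--Seymour--Welsh (RSW) estimates hold up to scale $R$. In particular, an arm crosses $B(z,R)\setminus B(z,r)$ with probability at most $C(r/R)^c$.
\item For $2\le j\le6$, this annulus is crossed by $j$ disjoint arms, not all of the same color, with probability at most $C\pi_j(r,R)$. A half-annulus is crossed by three alternating arms with probability at most $C(r/R)^2$.
\item Let $j\in\{2,4\}$. Fix $j$ disjoint polygonal corridors of positive width issued from the boundary of $B(0,1)$, and dilate the picture by $R$. If $B(v,r)\subset B(0,R/2)$, then with probability at least $c\pi_j(r,R)$ there are $j$ alternating arms that start from $B(v,r)$ (from the neighbors of $v$ if $r=1$), stay in $B(0,R)$ until they enter their corridors, and follow these to the end. Here $c$ depends on the corridors.
\end{enumerate}
The critical estimates up to constants are due to Du, Gao, Li and Zhuang \cite[Theorem 1.2]{DGLZ}. For arm separation, quasi-multiplicativity, the half-plane bound and the extension to $s\ne1/2$, see \cite{Ke} and \cite[Theorems 11, 24, 27 and Propositions 17, 20]{No}.

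We also recall that the affinity of two laws on a $\sigma$-field is
\begin{equation}\label{var}
\inf_U\big(\bE_\mu[e^U]\,\bE_\lambda[e^{-U}]\big)^{1/2},
\end{equation}
the infimum being over bounded measurable $U$. It can only increase when the $\sigma$-field is made smaller.

Finally, we need to compare the grid times of two nearby curves. Here we take a macroscopic unit of length, and $r$ is small. The \emph{window} of a time $t$ is the largest interval around $t$ on which $|\gamma-\gamma(t)|\le r^{1/4}$. We say that $\gamma$ is \emph{$r$-transversal} to a segment if the following holds. Whenever $\gamma(t)$ is within $r$ of the segment, the curve goes farther than $r$ to both sides of the line of the segment during the window of $t$. If the lattice path is not $r$-transversal to an interior segment, there are three alternating arms in a half-annulus with radii $Cr$ and $cr^{1/4}$, at one of $O(1/r)$ locations. This has probability $O(r^{1/2})$.

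\begin{lemma}\label{hit}
Let $\gamma$ be $r$-transversal to finitely many segments with union $E$, and suppose that $|\gamma'-\gamma|\le r$ at all times. Assume that $\gamma(t_0)$ is farther than $2r^{1/4}$ from $E$, and that after $t_0$, $\gamma$ stays farther than $2r^{1/4}$ from the endpoints of the segments. Then either neither curve hits $E$ after $t_0$, or both first hit it during a common window.
\end{lemma}

\noindent{\bf Proof.}
Let $t$ be the first time after $t_0$ at which $\gamma$ is within $r$ of $E$. Neither curve hits $E$ between $t_0$ and $t$. The window of $t$ does not contain $t_0$, and both curves cross a segment of $E$ during this window.
\qed

\medbreak
In particular, in a coupling where $\gamma^N/N\to\gamma$ almost surely, \emph{the tip and the past of $\gamma^N/N$ at any given grid time converge in probability to those of $\gamma$.} Indeed, with probability tending to $1$ as $r\to0$, the lattice path is $r$-transversal to all the segments involved, and it stays $10r^{1/4}$ away from their endpoints and from the grid vertices on them. At each instruction, either both curves are already in $E$, or Lemma \ref{hit} applies.

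\section{The information contained in one cell}

Let $\Sigma$ be the union of $\partial T_N$ and of the grid of mesh $m$. We divide the sites of $T_N$ into \emph{cells}, according to the grid square containing their center. Our aim is to forget part of the configuration in each cell, in such a way that the snapshots can still be reconstructed and what remains depends little on the parameter.

\subsection{Idle sites}

Fix a large power of two $d_0$. For each power of two $d\ge d_0$, take the sites of a given cell whose sup-norm distance to $\Sigma$ lies in $[8d,16d)$, and split them into groups $W$ by a grid of mesh $d$. There are at most $Cm/d$ such groups. Let $W^+$ be the square of side $8d$ concentric with the square that defines $W$. It lies in the cell, at distance at least $3d$ from $\Sigma$.

For $v\in W$, let $\rho(v)$ be the smallest power of two $\rho\ge16$ for which there are not four alternating arms from the neighbors of $v$ to $\partial B(v,\rho)$. Let $R_v^\rho$ be the event that $W^+\setminus B(v,4\rho)$ is crossed by three disjoint arms, not all of the same color. The site $v$ is \emph{idle} if $\rho(v)\le d/100$ and $R_v^{\rho(v)}$ fails. All other sites, including those within $8d_0$ of $\Sigma$, are \emph{active}. The status of $v$ depends only on the \emph{other} sites of its cell.

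Let $D_t$ be the union of the clusters of unrevealed hexagons, in the whole plane, that meet $\Sigma$. The \emph{record} of $\gamma^N$ is the sequence of pairs $(\gamma^N(t),D_t)$, over the successive vertices $\gamma^N(t)$ within distance $2$ of $\Sigma$.

\begin{lemma}\label{idle}
Flipping an idle site changes neither the record nor the set of cells touched by the path.
\end{lemma}

\noindent{\bf Proof.}
Let $v\in W$ be idle and $\rho=\rho(v)$. Follow each interface issued from a corner of $v$, away from $v$, until it returns to $v$ or leaves $B(v,2\rho)$. These arcs do not depend on $\omega_v$. At most two of them leave the square, as there would otherwise be four alternating arms. So if the path avoids $v$, it is not affected by the flip. If it touches $v$, then in both configurations it arrives by one of these two arcs and finally departs by the other. The two paths then differ only by one subarc inside $B(v,2\rho)$.

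It remains to compare the sets $D_t$ at a recorded time $t$ that follows this subarc. The revealed hexagons are the same outside $B(v,3\rho)$. It is therefore enough to show that, in either configuration, no unrevealed path crosses $W^+\setminus B(v,4\rho)$.

The past contains an inward and an outward crossing of this annulus. They cut it into two sectors, one lined by black hexagons on both sides and the other by white ones. An unrevealed crossing would lie in one sector and separate its two linings. These would give two disjoint arms of the same color, while the other sector contains an arm of the opposite color. This contradicts the failure of $R_v^\rho$.
\qed

\subsection{Fisher information}

Call two configurations of a cell $\Delta$ equivalent if they are related by a sequence of flips of idle sites, and let $X_\Delta$ be the equivalence class. The variables $X_\Delta$ are independent. The Fisher information of a discrete variable $X$ is $\sum_\xi(\partial_sP_s(X=\xi))^2/P_s(X=\xi)$.

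\begin{prop}\label{fisher}
For $s\in[p,q]$, the Fisher information of $X_\Delta$ is at most $Cm^{3/2}$.
\end{prop}

\noindent{\bf Proof.}
Let $\nabla_vf$ be the value of $f$ with $v$ black minus its value with $v$ white. If $f$ is a function of $X_\Delta$, then $\nabla_vf=0$ when $v$ is idle. Since being active does not depend on $\omega_v$, Russo's formula gives
\[
\partial_sE_s[f]=\frac{E_s[fY]}{s(1-s)},\qquad\text{where}\quad Y=\sum_{v\in\Delta}(\omega_v-s)\one_{\{v\text{ active}\}}.
\]
It thus suffices to prove that $\|Y\|_2\le Cm^{3/4}$.

Let $Y_W$ be the part of the sum coming from a group $W$ of level $d$. We claim that
\begin{equation}\label{YW}
\|Y_W\|_2\le Cd^{3/4}.
\end{equation}
This is enough. Indeed, $Y_W$ is centered and depends only on $W^+$, which meets a bounded number of the other squares of the same level. So the groups of level $d$ together have norm at most $C(m/d)^{1/2}d^{3/4}$, and the sum of these norms over $d\le m$ is $O(m^{3/4})$. The $O(m)$ sites within $8d_0$ of $\Sigma$ contribute $O(m^{1/2})$.

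To prove (\ref{YW}), fix $\rho\le d/100$ and put
\[
I_v=\one_{\{\rho(v)=\rho\}}\one_{R_v^\rho},\qquad Y^\rho=\sum_{v\in W}(\omega_v-s)I_v .
\]
We expand $E_s[(Y^\rho)^2]$ as a sum over pairs $u,v\in W$. Let $n\le d$ be their sup-norm distance, with $n=1$ if $u=v$.

If $n\le100\rho$, we bound the term by $E_s[I_uI_v]$. Both sites then have four arms up to distance of order $\rho$. By independence of disjoint annuli, these pairs contribute at most
\begin{equation}\label{near}
Cd^2\sum_{n\le100\rho}n\,\pi_4(1,n)^2\pi_4(n,\rho)\pi_3(\rho,d)\le Cd^{4/3}\rho^{1/6}.
\end{equation}

If $n>100\rho$, we use cancellations. As $I_v$ does not depend on $\omega_v$, integrating over $\omega_u$ and $\omega_v$ gives the discrete form of the Skorokhod isometry:
\[
E_s[(\omega_u-s)(\omega_v-s)I_uI_v]=s^2(1-s)^2E_s[\nabla_uI_v\,\nabla_vI_u].
\]
The product on the right vanishes unless $\rho(u)=\rho(v)=\rho$, the site $u$ is pivotal for $R_v^\rho$, and $v$ is pivotal for $R_u^\rho$. Let us show that six arms, not all of the same color, must then cross $B(u,n/4)\setminus B(u,2\rho)$.

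Suppose for instance that $R_v^\rho$ holds with $u$ black, with $k\in\{1,2\}$ black crossings, and fails with $u$ white. The white crossings survive the flip. So with $u$ white there are fewer than $k$ disjoint black crossings, and by Menger's theorem some circuit around $B(v,4\rho)$ in the annulus has at most $k-1$ black sites. With $u$ black, each of the $k$ crossings meets this circuit. Hence the circuit has exactly $k$ black sites, one on each crossing, and $u$ is one of them.

If $k=1$, or if the second black site is outside $B(u,\rho+2)$, then the circuit and the crossing through $u$ provide four alternating arms from $u$ to distance $\rho$. This contradicts $\rho(u)=\rho$. So both crossings pass through $B(u,\rho+2)$. They give four black arms and the circuit gives two white ones, as claimed.

The same holds around $v$. Moreover, three arms cross $W^+\setminus B(v,2n)$. The distant pairs therefore contribute at most
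\[
Cd^2\sum_{n>100\rho}n\,\pi_4(1,\rho)^2\pi_6(\rho,n)^2\pi_3(n,d)\le Cd^{4/3}\rho^{1/6}.
\]
Thus $\|Y^\rho\|_2\le Cd^{2/3}\rho^{1/12}$, and the sum over powers of two $\rho\le d/100$ is $O(d^{3/4})$. The remaining active sites have $\rho(v)>d/100$. The computation (\ref{near}), with $\rho$ of order $d$, bounds the second moment of their number by $Cd^{3/2}$. This proves (\ref{YW}).
\qed

\medbreak
As $s$ varies, the vector $(\sqrt{P_s(X=\xi)})_\xi$ moves in $\ell^2$ at a speed equal to half the square root of the Fisher information. So if $y_\Delta$ denotes the square root of the likelihood ratio of $X_\Delta$, for $P_q$ with respect to $P_p$, then
\begin{equation}\label{h}
E_p[(y_\Delta-1)^2]\le h^2,\qquad\text{where}\quad h=Cx\eta^{7/8}.
\end{equation}

\section{Lower bound for the affinity}

\subsection{Discrete interfaces}

Choose a representative configuration in each class. Run the exploration on these representatives, asking for the value of $X_\Delta$ when a hexagon of $\Delta$ is first needed. The list of the answers is the \emph{transcript}, and we let $M$ be its length. By Lemma \ref{idle}, the transcript determines the record of the true path, and the queried cells are those that the true path touches. The probability of a transcript is the product of the probabilities of its answers. Let $A^N$ be the affinity between its laws under $P_p$ and $P_q$.

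\begin{prop}\label{lower}
We have $A^N\ge\exp(-C\max(1,x)^{8/7})$. If $x\le1$, we also have $1-A^N\le Cx^2$.
\end{prop}

\noindent{\bf Proof.}
Let $w\ge10m$. For a cell $\Delta$, let $z$ be the center of its square, and let $r$ be the minimum of $w$ and of the sup-norm distance from $z$ to $\partial T_N$. Say that $\Delta$ is \emph{crossed} if $r\le2m$, or if two arms of different colors cross $B(z,r)\setminus B(z,m)$. This event is independent of $X_\Delta$, and every queried cell is crossed. In a square of side $6w$, at most $Cwd/m^2$ cells are within distance $d\ge m$ of $\partial T_N$. Summing over dyadic values of $d$, we see that the expected number of crossed cells in such a square is at most $C(w/m)^{7/4}$.

Suppose first that $x\le1$. Taking $w=N$ gives $E_s[M]\le C\eta^{-7/4}$ for all $s\in[p,q]$. The derivative of the log-likelihood of the transcript is a sum of martingale differences, one for each query. By Proposition \ref{fisher}, its Fisher information is at most $Cm^{3/2}\eta^{-7/4}$. Hence $1-A^N\le C(q-p)^2m^{3/2}\eta^{-7/4}\le Cx^2$.

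\medbreak
For general $x$, take $J=\lceil C_1\max(1,x)^{8/7}\rceil$ and $w=N/J$, with $C_1$ a large constant. Then $w\ge10m$ if $c_0$ is small, and
\begin{equation}\label{block}
h^2(w/m)^{7/4}\le CC_1^{-7/4}.
\end{equation}
We work under $P_p$, with the configuration extended to the whole plane. For $0\le i\le J$, let $\cT_i$ be the following event: $[-2w,-w]\times[(i-1)w,(i+2)w]$ has a black vertical crossing, its middle square has a black horizontal crossing, and the mirror images of these two sets have the corresponding white crossings. By RSW, $P_p(\cT_i)\ge\kappa$ for some constant $\kappa>0$. These events are increasing in the left half-plane and decreasing in the right one, so the Harris inequality applies to them. On $\cT=\bigcap_i\cT_i$, the path is confined to the strip $|\mathrm{Re}\,z|\le2w+2$.

Call a cell \emph{atypical} if $y_\Delta<1/2$. By (\ref{h}), this has probability at most $4h^2$. Let $\cB_i$ be the event that, among the cells centered in $[-3w,3w]\times[iw,(i+1)w)$, either one is both crossed and atypical, or more than $C_1(w/m)^{7/4}$ are crossed. By (\ref{block}) and Markov's inequality, we can choose $C_1$ so that $P_p(\cB_i)\le2^{-7}\kappa^7$.

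We now use the induction of the Lov\'asz local lemma \cite{EL}. Let
\[
u_i=P_p\Big(\cT\cap\bigcap_{j\le i}\cB_j^c\Big),
\]
so that $u_i=P_p(\cT)$ for $i<0$. Events whose indices differ by at least $4$ depend on disjoint sets of sites. Therefore
\[
u_{i-1}-u_i\le P_p(\cB_i)\,P_p\Big(\bigcap_{|j-i|\ge4}\cT_j\cap\bigcap_{j\le i-7}\cB_j^c\Big)\le P_p(\cB_i)\,\kappa^{-7}u_{i-7}.
\]
For the last inequality, condition on the sites that determine the $\cB_j$ with $j\le i-7$. The at most seven omitted events $\cT_j$ do not depend on these sites, and the Harris inequality restores them at a cost $\kappa^7$. If $u_j\ge u_{j-1}/2$ for all $j<i$, then $u_{i-7}\le2^6u_{i-1}$, and we get $u_i\ge u_{i-1}/2$. Hence $u_J\ge(\kappa/2)^{J+1}$.

Let $\mathcal A$ be the event that no queried cell is atypical and that $M\le M_0:=C_1(J+1)(w/m)^{7/4}$. We have just shown that $P_p(\mathcal A)\ge e^{-CJ}$, and (\ref{block}) gives $h^2M_0\le CJ$. For every $y>0$,
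\[
y^{-1}\one_{\{y\ge1/2\}}\le2-y+2(y-1)^2 .
\]
Since $E_p[y_\Delta^2]=1$, the right side has mean at most $1+3h^2$ for $y=y_\Delta$. Let $\mathcal Y$ be the product of the $y_\Delta$ over the queried cells, so that $A^N=E_p[\mathcal Y]$. Conditioning on the answers one after the other gives $E_p[\mathcal Y^{-1}\one_{\mathcal A}]\le(1+3h^2)^{M_0}\le e^{CJ}$. By Cauchy--Schwarz,
\[
A^N\ge P_p(\mathcal A)^2/E_p[\mathcal Y^{-1}\one_{\mathcal A}]\ge e^{-CJ}.\qquad\qed
\]

\subsection{Scaling limits}

A point lies outside $K_\tau$ if and only if it is joined to the grid by a polygonal path at positive distance from $\gamma[0,\tau]$. So $\cO_\eta$ is contained in the $\sigma$-field generated by the variables $\gamma(\tau)$ and $\dist(\Gamma,\gamma[0,\tau])$, where $\tau$ is a grid time and $\Gamma$ is a polygonal path meeting the grid.

On the lattice, these variables are determined by the record up to $O(1)$ steps. Indeed, the record lists all the edges by which the path meets the grid, and the distance from $\Gamma$ to the past differs by $O(1)$ from its distance to the complement of $D_t$. By the remark following Lemma \ref{hit}, any finite vector $Z$ of such variables is thus the limit in law of a function of the transcript, the same function for both parameters.

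For bounded continuous $U$, (\ref{var}) now gives
\[
\big(\bE_\mu[e^{U(Z)}]\,\bE_\lambda[e^{-U(Z)}]\big)^{1/2}\ge\limsup_NA^N.
\]
Any bounded $\cO_\eta$-measurable function can be approximated in $L^1(\bP_\mu+\bP_\lambda)$ by uniformly bounded functions of this form. Hence $A_\eta\ge\limsup A^N$. Together with Proposition \ref{lower}, this proves that $-\log A_\eta\le C\min(x^2,x^{8/7})$.

\section{Upper bound for the affinity}

In this section the unit of length is $m$, so that the grid has mesh $1$. The lattice path is said to hit a set when it reaches a hexagon meeting that set, and domains are identified with their lattice approximations.

\subsection{A local test}

Let $L$ be a large even integer. The \emph{test squares} are the squares $Q=3L(i,j)+[0,L]^2$, $i,j\in\mathbb Z$, that lie in the triangle at sup-norm distance at least $L$ from its boundary. Suppose that the curve first hits $Q$ at time $\sigma$, at a point $a$. Let $o$ be the grid vertex nearest to $a$, and put $S=B(o,4)$ and $S^+=B(o,L/2)$. We say that $Q$ is \emph{good} if $a$ is farther than $10$ from the corners of $Q$, and the curve does not hit $\partial S^+$ between its first visit to $S$ and time $\sigma$.

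Let $Q$ be good. Rotate and translate the picture so that $o=0$ and $a$ is on the bottom side of $Q$. The upper half of $S$ is then unrevealed. Put $b=(0,4)$, and let $\chi$ be the maximal unrevealed arc of $\partial S$ containing $b$. The point $b$ splits it into a left part $\chi_L$ and a right part $\chi_R$, ending at points $b_L$ and $b_R$. Let $\Omega$ be the component of the unrevealed region, cut along $\chi$, that contains the upper half of $S$.

The hexagons touched between the first visit to $S$ and time $\sigma$ form a connected set in $S^+$ that contains both ends of $\chi$. Together with $\chi$, this set separates the two sides of $\chi$ from each other. The outer side is joined to the exterior of $S^+$ by a segment in $Q$. It follows that $\Omega\subset S^+$, and that $\chi$ separates the tip from the apex in the slit triangle. The boundary of $\Omega$ therefore consists of $\chi_L$, $\chi_R$, a black arc $\partial_L$ from $b_L$ to $a$, and a white arc $\partial_R$ from $a$ to $b_R$.

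Let $V_Q$ be the event that after $\sigma$ the curve hits $\chi_R$ before $\chi_L$. Equivalently, a black path joins $\partial_L$ to $\chi_R$ in $\Omega$. This is decided before the curve leaves $S^+$, and hence before it meets another test square. Let $F_Q(s)$ be the $P_s$-probability of $V_Q$ given the past at time $\sigma$.

\begin{prop}\label{signal}
Whenever $Q$ is good, $F_Q(q)-F_Q(p)\ge\delta$, where $\delta=cx\eta^{7/8}\le1$.
\end{prop}

\noindent{\bf Proof.}
Extend the configuration in $\Omega$ to the plane by independent colors. Draw four disjoint corridors from the square $B((0,3/2),1/10)$, as follows. A black one leaves to the left and follows $\partial B(0,1)$ counterclockwise until it is back in the upper half-plane. A white one leaves to the right and does the same clockwise along $\partial B(0,2)$. A second black one crosses the top of $S$ at $(2,4)$, and a second white one crosses it at $(-2,4)$. The colors alternate around the square.

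The past reaches $a$ from $\partial S$ through the lower half of $S$. So arms following the first two corridors must leave $\Omega$, and they first do so through $\partial_L$ and $\partial_R$ respectively. A site from which four arms follow the corridors is thus pivotal for $V_Q$. By item 3 of the preliminaries, $cm^2$ sites are each pivotal with probability at least $cm^{-5/4}$, for every $s\in[p,q]$. Russo's formula concludes the proof.
\qed

\medbreak
Let $\cN$ be the number of good squares, and define
\[
U=\delta\sum_{Q\text{ good}}\big(\one_{V_Q}-F_Q(p)-\delta/2\big).
\]
The tests take place in disjoint time intervals. Let $u$ be one term of $U$. Given the past at the start of the test, Hoeffding's lemma yields $E_p[e^{2u}]\le e^{-\delta^2/2}$. With Proposition \ref{signal}, it also yields $E_q[e^{-u}]\le1$. Consequently $E_p[e^{2U+\delta^2\cN/2}]\le1$, and by Cauchy--Schwarz,
\begin{equation}\label{mart}
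E_p[e^U]\le E_p[e^{-\delta^2\cN/2}]^{1/2},\qquad E_q[e^{-U}]\le1 .
\end{equation}

\subsection{The number of tests}

\begin{prop}\label{count}
If $L$ is a large enough constant, then for all integers $10\le J\le c/\eta$ and all $t\ge0$,
\[
E_p[e^{-t\cN}]\le\exp\big(-cJ\min(1,t(J\eta)^{-7/4})\big).
\]
\end{prop}

\noindent{\bf Proof.}
Put $w=1/(J\eta)$, which we may assume to be much larger than $L$. For $1\le j\le J/2$, let $\theta_j$ be the hitting time of height $jw$. Condition on the past at $\theta_j$, and let $z$ be the tip. We treat the case $\mathrm{Re}\,z\le0$; the other is symmetric. The sector $\{z+re^{i\phi}:0<r<w,\ 0<\phi<\pi/3\}$ lies in the triangle and is unrevealed. Consider the test squares contained in $B(z',w/100)$, where $z'=z+\frac w2e^{i\pi/6}$. There are of the order of $(w/L)^2$ of them. Let $Z_j$ count those that are good and hit before $\theta_{j+1}$.

We first show that each of them is hit before $\theta_{j+1}$ with probability at least $c\pi_2(L,w)$, where $c$ does not depend on $L$. Extend the unrevealed configuration to the plane by independent colors. From $B(z',w/50)$, draw a black corridor, on the left of the bisector of the sector, to the circle of radius $w/4$ around $z$, and continue it counterclockwise up to the angle $2\pi$. Draw a white corridor, on the right of the bisector, to the circle of radius $3w/4$, and continue it clockwise down to the angle $-\pi$.

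Prolong the past by a simple path to the apex that starts along the bisector, stays above height $jw$ and avoids the corridors. This splits the triangle in two. Revealed or boundary hexagons are black in the left part and white in the right part. Both corridors pass below $z$, so arms following them must meet such hexagons, and each arm first meets one of its own color. If the arms start from $Q$, then together with $Q$ they separate the tip from the apex, below height $(j+1)w$. The curve must then hit $Q$ before $\theta_{j+1}$, and item 3 gives the claimed bound.

Suppose now that $Q$ is hit but is not good. One possibility is that the curve comes within $10$ of a corner, which has probability at most $C\pi_2(1,w)$. Otherwise it crosses $S^+\setminus S$ four times, for one of the $4L$ possible squares $S$. This has probability at most $CL\,\pi_4(1,L)\pi_2(L,w)$. Both bounds are $O(L^{-1/4})\pi_2(L,w)$. We can therefore fix $L$ so that the conditional mean of $Z_j$ is at least $cw^{7/4}$.

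Two squares at distance $n$ are both hit with probability at most $C\pi_2(1,n)^2\pi_2(n,w)$. So the conditional second moment of $Z_j$ is at most $Cw^{7/2}$. By the Paley--Zygmund inequality, $Z_j\ge cw^{7/4}$ with conditional probability at least $c$. Since $Z_j$ is determined at time $\theta_{j+1}$ and $\cN\ge\sum_jZ_j$, we obtain
\[
E_p[e^{-t\cN}]\le\big(1-c(1-e^{-ctw^{7/4}})\big)^{\lfloor J/2\rfloor},
\]
and the result follows.
\qed

\medbreak
Take $t=\delta^2/2$ and $J=\max(10,\lceil x^{8/7}\rceil)$, which is allowed when $c_0$ is small. Then $t(J\eta)^{-7/4}\asymp x^2J^{-7/4}$, and (\ref{mart}) becomes
\begin{equation}\label{discrete}
E_p[e^U]\le e^{-k},\qquad E_q[e^{-U}]\le1,\qquad\text{where}\quad k=c\min(x^2,x^{8/7}).
\end{equation}

\subsection{Reading the test from the snapshots}

We still have to replace $U$ by an $\cO_\eta$-measurable function that makes sense in the limit. Let $\eps$ be small, with $\eps^{-1/4}$ an integer, and put $\eps_1=\eps^{1/4}$ and $\eps_2=(20\eps_1)^{1/4}$.

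The definition of a good square applies to an arbitrary curve $\gamma'$, and it involves only grid times. Suppose that $Q$ is good for $\gamma'$. Let $H$ be the union of the closed squares of the grid of mesh $\eps_1$ that are within $5\eps_1$ of $K_\sigma$. Let $a_H$ be the vertex of this finer grid nearest to $\gamma'(\sigma)$, and let $\chi^H$ be the arc of $\partial S\setminus H$ containing $b$. Let $V_Q^\eps$ be the event that after $\sigma$, $\gamma'$ first hits the closure of $\chi^H$ on its right part.

Next, color $\chi^H$ black on the right of $b$ and white on the left. In an independent configuration of parameter $p$, explore the interface from $b$ into $S$ until it reaches $H$. Let $G^N_Q$ be the probability that it stops on the left of the segment $[b,a_H]$, meaning that its last departure from this segment is to the left. This number depends only on $(Q,H,a_H)$, which takes finitely many values. Passing to a further subsequence, we may assume that $G_Q^N$ converges to a limit $G_Q$, for all these values and all $\eps$. The function
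\[
U^\eps(\gamma')=\delta\sum_{Q\text{ good for }\gamma'}\big(\one_{V_Q^\eps}-G_Q-\delta/2\big)
\]
is $\cO_\eta$-measurable.

\begin{prop}\label{approx}
For large $N$, one can declare each test square \emph{regular} or not in such a way that the following holds. Under $P_p$ and under $P_q$, the squares are irregular independently, each with probability at most $C\eps^c$. If $I$ is the number of irregular squares, then every curve $\gamma'$ at distance less than $\eps$ from the lattice path satisfies
\[
|U^\eps(\gamma')-U|\le C\eta^{-2}\eps^c+3I .
\]
\end{prop}

\noindent{\bf Proof.}
Say that $Q$ is regular if none of the following occurs within sup-norm distance $0.9L$ of $Q$:
\begin{enumerate}
\item[(a)] one of the half-plane three-arm events, along a grid line, whose absence guarantees $\eps$-transversality and $20\eps_1$-transversality;
\item[(b)] four alternating arms from a disc of radius $10\eps_2$, centered on a grid line, to distance $1/10$;
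\item[(c)] two arms of different colors from a disc of radius $10\eps_2$, centered on $\frac12\mathbb Z^2$, to distance $1/10$.
\end{enumerate}
These events have probabilities $O(\eps_1^{1/2})$, $O(\eps_2^{-1}\eps_2^{5/4})$ and $O(\eps_2^{1/4})$, and they involve disjoint regions for different squares. There are $O(\eta^{-2})$ test squares. So it suffices to show that, for regular $Q$, the corresponding terms of $U$ and $U^\eps(\gamma')$ differ by at most $C\eps^c$.

Apply Lemma \ref{hit} with $r=\eps$ to $\partial Q$, $\partial S$ and $\partial S^+$. The lemma also holds for our lattice convention for hitting times, since $\eps$ exceeds a few lattice steps. Together with (c), it shows that $Q$ is good for both curves or for neither. Suppose that it is good. Then both curves have the same square $S$, and their tips and their pasts at time $\sigma$ are within $3\eps_1$ of each other. Hence $H$ contains the revealed hexagons, and each point of $\partial H$ is within $10\eps_1$ of one of them. Moreover,
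\begin{equation}\label{ends}
\parbox{0.82\textwidth}{a point of $\chi$ within $20\eps_1$ of the lattice past is within $2\eps_2$, along $\chi$, of one of its ends.}
\end{equation}
Indeed, by $20\eps_1$-transversality, the past crosses $\partial S$ within $2\eps_2$ of such a point.

By (\ref{ends}), $\chi\setminus\chi^H$ lies within $2\eps_2$ of $\{b_L,b_R\}$. The past has already come next to these two points, so by (b) the path stays away from them after time $\sigma$. By (c), it also stays away from $b$ and from the corners of $S$. Lemma \ref{hit}, applied to the closure of $\chi^H$, now shows that $\one_{V_Q^\eps}=\one_{V_Q}$.

It remains to prove that $|F_Q(p)-G_Q^N|\le C\eps^c$. Keep the past fixed and take a new configuration of parameter $p$ in $\Omega$. Color $\chi_R$ black and $\chi_L$ white, and explore the interface $\xi$ from $b$ until it reaches $H$, at a point $\zeta$. Each point of $\xi$ is joined to $\chi_R$ by a black path and to $\chi_L$ by a white path, and one of these two paths meets $[b,a]$. Now $a$ is at distance at least $3$ from $\chi$, while $b_L$ and $b_R$ are at distance at least $3$ from $[b,a]$. By the one-arm bound, $\xi$ comes within $3\eps_2$ of $\{a,b_L,b_R\}$ with probability at most $C\eps_2^c$.

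Suppose that it does not. Then $\xi$ coincides with the exploration that defines $G_Q^N$. Join $\zeta$ to the revealed hexagons by a shortest segment $e$, whose length is at most $10\eps_1$. By (\ref{ends}), $e$ does not meet $\chi$. It is at distance at least $\eps_2$ from $[b,a]$, because the past does not enter $Q$ and $\zeta$ is not near $a$. In particular, $\zeta$ is on the same side of $[b,a]$ as of $[b,a_H]$.

Assume that $\zeta$ is on the left, so that $e$ ends on $\partial_L$. If $V_Q$ fails, a white path joins $\chi_L$ to $\partial_R$. It has to meet $e$, since $e$ and the black path from $\chi_R$ to $\zeta$ separate these two arcs. After its last visit to $e$, it uses no hexagon discovered by $\xi$, and it must cross $[b,a]$. Given $\xi$, this has probability at most $C(\eps_1/\eps_2)^c$. In the same way, if $\zeta$ is on the right, then $V_Q$ holds with conditional probability at most $C(\eps_1/\eps_2)^c$. The required bound follows.
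\qed

\medbreak
\noindent{\bf End of the proof of Theorem \ref{main}.}
For each of the two parameters, couple the rescaled lattice paths so that they converge almost surely, and apply Proposition \ref{approx} with $\gamma'$ equal to the limit. For fixed $\eta$, the variables $U$ and $U^\eps$ are uniformly bounded. So (\ref{discrete}) gives
\[
\limsup_{\eps\to0}\bE_\mu[e^{U^\eps}]\le e^{-k},\qquad\limsup_{\eps\to0}\bE_\lambda[e^{-U^\eps}]\le1 .
\]
By (\ref{var}), $A_\eta\le e^{-k/2}$.
\qed

\section{Couplings}

We now prove Theorem \ref{coupling}. Two lattice paths with the same record are at distance at most $\sqrt2\,m$, since between two consecutive recorded times they both take the same step or both remain in the same grid square. Apply Proposition \ref{lower} to the grid of mesh $\eta/2$, and couple the two transcripts optimally. By the lower bound in (\ref{tv}), which holds for any pair of laws, they agree with probability at least $\exp(-C\max(x,x^{8/7}))$. These couplings are tight, and $\{\mathbf d\le\eta\}$ is a closed set. Any limit point gives the lower bound for $\Pi_\eta$.

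For the upper bound, fix $\lambda>\mu$ and let $\eta$ be small, so that $k\asymp\eta^{-1/7}$ in (\ref{discrete}). Then
\[
P_p(U>-k/2)\le e^{-k/2},\qquad P_q(U<-k/4)\le e^{-k/4}.
\]
Choose $\eps\asymp\eta^K$, with $K$ so large that the term $C\eta^{-2}\eps^c$ in Proposition \ref{approx} and the mean of $I$ are both at most $\eta$. By independence, $I\ge k/50$ has probability at most $\eta^{k/50}\le e^{-k}$.

Outside events of total probability at most $4e^{-k/4}$, we therefore have the following. Every curve within $\eps\eta$ of the rescaled path of parameter $p$ has $U^\eps\le-0.4k$. Every curve within $\eps\eta$ of the rescaled path of parameter $q$ has $U^\eps\ge-0.35k$. So no curve is close to both.

Given any coupling of $\gamma\sim\bP_\mu$ and $\tilde\gamma\sim\bP_\lambda$, enlarge the probability space so that it carries rescaled lattice paths converging almost surely to each of them. If $\mathbf d(\gamma,\tilde\gamma)\le\eps\eta/2$, then $\gamma$ is within $\eps\eta$ of both lattice paths for all large $N$. By Fatou's lemma, $\Pi_{\eps\eta/2}\le4e^{-k/4}$. Since $\eps\eta\asymp\eta^{K+1}$ and $k\asymp\eta^{-1/7}$, the theorem follows.
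\qed

\section{Informal discussion}

The proofs show which comparisons of exponents matter. The interface has dimension $7/4$, which exceeds twice the exponent $3/4$ of the bias. This is the source of the singularity. The outline of the past has dimension $4/3$, and the grid has dimension $1$. Both are below $3/2$, which is why Proposition \ref{fisher} holds although the snapshots contain arbitrarily fine details.

These details are used by our test, through the centering $F_Q(p)$. One would like to dispense with them, and to prove Theorem \ref{main} for an observer who only sees the order in which the curve visits the squares of the grid. We have not achieved this. The lower bound for $A_\eta$ applies to such an observer, who therefore cannot beat the threshold $\eta^{1/8}$ or the error $\exp(-C\eta^{-1/7})$. In the other direction, Proposition \ref{approx} only yields a stretched-exponential bound with a smaller exponent, because it needs a precision equal to a high power of the mesh. We expect, without proof, that the exponents $1/8$ and $1/7$ remain correct for this observer.

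The exact decay of $\Pi_\eta$ is also left open, and there we see less reason to expect $1/7$. Our coupling makes the two curves cross the grid at exactly the same points. A better one might absorb part of the asymmetry by displacing the curves slightly.

\end{document}
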